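# Self-affinity and critical anisotropy of directed percolation depinning in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations in 1+1 and 2+1 dimensions divide driven interfaces in disordered media into two universality classes, according to how the velocity responds to a tilt. We prove that the Tang–Leschhorn and Buldyrev models of directed percolation depinning (DPD) respond anisotropically in every dimension. There is an exponent χ < 1, depending on the dimension, for which the following hold. (i) Up to and at the critical force, the width is at most of order $L^\chi$ in a system of size $L$, and at most of order $t^\chi$ at time $t$. (ii) The velocity $v$ of an untilted interface vanishes at least as a power of the reduced force. (iii) Every nonzero tilt lowers the threshold, by at least a power of the tilt. (iv) The ratio $\lambda/v$, where λ is the nonlinear coefficient measured at the tilt that doubles the velocity, diverges at least as a power of the reduced force. The closest earlier theorem concerns oriented percolation in the plane. Our proof uses neither planarity nor a scaling hypothesis. It does not show that λ itself diverges.

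## I. INTRODUCTION

An interface pushed through quenched disorder is at rest under a weak force $F$ and advances under a strong one. Above the critical force $F_c$ its velocity is expected to behave as $v\sim f^\theta$, where $f=(F-F_c)/F_c$.

Amaral, Barabási, Makse and Stanley [1] classified models of this transition by imposing a tilt $m$ and fitting
$$v(m)\simeq v+\lambda m^2,\qquad \lambda\sim f^{-\phi}.\tag{1.1}$$
For DPD models they found that λ diverges, and that the data collapse according to
$$v(m,f)\sim f^\theta g\big(m^2/f^{\theta+\phi}\big).\tag{1.2}$$
For the quenched Edwards–Wilkinson (QEW) class they found $\lambda=0$ or $\lambda\to0$.

The ratio $\lambda/v\sim f^{-(\theta+\phi)}$ expresses this distinction independently of the unit of time. It vanishes when the dynamics is statistically invariant under tilts. In a rotation-invariant medium, $v(m)=v\sqrt{1+m^2}$ and the ratio is $1/2$ [2]. A divergence of $\lambda/v$ therefore separates the DPD class from both cases.

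The evidence for this divergence is numerical, supported by scaling arguments. In this paper we prove it for two DPD models of Ref. [1] in all dimensions, together with a bound $\alpha<1$ on the roughness exponent.

Section II defines the models and states the theorem, and Sec. III reviews earlier work. Section IV contains the main argument, which concerns the transition itself. Section V treats moving interfaces, and Sec. VI sums up. Two finite-size criteria are proved in the appendices.

## II. MODELS AND SCALING PROPERTIES

### A. Growth rules

Each site $(x,k)\in\mathbb Z^d\times\mathbb Z$ is open with probability $F$, independently, and is otherwise blocked. We call $k$ its height. Fluid spreads by three kinds of moves.

(i) A *drop* $(x,k)\to(x,k-1)$ is always permitted and takes no time.

(ii) A *rise* $(x,k)\to(x,k+1)$ is permitted if the target is open, and takes one time unit.

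(iii) A *side move* to a nearest-neighbor column $y$ takes one time unit. In the DPD-1 model [3] it is $(x,k)\to(y,k-1)$ and is always permitted. In the DPD-2 model [4] it is $(x,k)\to(y,k)$ and is permitted if the target is open.

A *path* is a sequence of permitted moves. Erasing loops does not increase its duration, so paths may be taken self-avoiding.

For tilt $m\in\mathbb R^d$, the sites with $k\le\lfloor m\cdot x\rfloor$ are initially wet. The height $h_t(x)$ is the largest $k$ such that a path of duration at most $t$ leads from an initially wet site to $(x,k)$.

These are the parallel-update versions of the two models. The original DPD-1 rule also makes a column wait while it is two units above a neighbor. We omit this delay, which does not affect the pinned configurations.

### B. Thresholds and the nonlinear coefficient

We define
$$v(F)=\limsup_{t\to\infty}\frac{\mathbb E h_t(0)}{t}\quad(m=0),\qquad v(m,F)=\liminf_{t\to\infty}\frac{\mathbb E h_t(0)}{t}\quad(m\ne0).$$
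With these choices our bounds do not require the limits to exist. For the untilted interface, set
$$F_p=\sup\{F:\ \sup_t h_t(0)<\infty\text{ a.s.}\},\qquad F_c=\sup\{F:\ v(F)=0\}.$$
Since $0\le h_t(0)\le t$, we have $F_p\le F_c$. The two thresholds are expected to coincide, but we do not use this.

For $F>F_c$ we measure the nonlinearity at the tilt that doubles the velocity:
$$m_\times=\inf\{\mu>0:\ v(\mu e_1,F)\ge2v(F)\},\qquad \lambda=v(F)/m_\times^2.\tag{2.1}$$
This agrees with (1.1) when the velocity curve is a parabola. Under (1.2) it gives $m_\times^2\sim f^{\theta+\phi}$ and $\lambda\sim f^{-\phi}$.

### C. The result

Throughout, $|\cdot|$ is the maximum norm. The positive constants $c,C$ depend only on $d$ and the model, and may change from line to line.

**Theorem.** *Fix $d\ge1$ and either model. Then $0<F_p\le F_c<1$. There is $\chi\in(0,1)$ such that, with*
$$\theta_0=\frac{2(1-\chi)}{d+\chi},$$
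*the following hold.*

*(a) Let $F\le F_c$ and $m=0$. On the base $[0,L]^d$ with free boundaries, the interface becomes pinned, and its final maximal height satisfies*
$$\mathbb P(h_{\max}\ge uL^\chi)\le Ce^{-cu}.$$
*In the infinite system, $\mathbb P(h_t(0)\ge ut^\chi)\le Ce^{-cu}$. Here $L,t\ge1$ and $u>0$ are arbitrary.*

*(b) For $F>F_c$, we have $v(F)\le Cf^{\theta_0}$.*

*(c) If $0<|m|\le1$ and $F\ge F_p-c|m|^{1/\theta_0}$, then $v(m,F)\ge c|m|^{d/(1-\chi)}$.*

*(d) For all sufficiently small $f>0$,*
$$\lambda/v\ \ge\ c\,f^{-2\theta_0(1-\chi)/d}.$$

Thus, whenever the exponents exist, the roughness and growth exponents obey $\alpha,\beta\le\chi<1$, and
$$\theta\ge\theta_0,\qquad \theta+\phi\ge\frac{4(1-\chi)^2}{d(d+\chi)}>0.\tag{2.2}$$

## III. EARLIER WORK

### A. Simulations and scaling theories

(i) Tang and Leschhorn [3] and Buldyrev *et al.* [4] identified the pinned interface in $d=1$ with a directed percolation path, which gives $\alpha\approx0.63$.

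(ii) Reference [1] reports $\theta+\phi\approx1.3$ in $d=1$ and $\theta+\phi\approx1.1$ in $d=2$ for the DPD-1 model.

(iii) Tang, Kardar and Dhar [2] attributed the nonlinearity to a tilt-dependent threshold. They argued that $\theta+\phi=2\nu(1-\alpha)$, where ν is the correlation length exponent. In their picture the anisotropy rests on $\alpha<1$.

(iv) For $d\ge2$ the pinned interface is a directed surface, and the mapping to directed percolation is lost [5]. Mukerjee *et al.* [6] studied this case by simulations up to $d=3$ and by functional renormalization.

### B. Rigorous results

(i) Pinned DPD-1 interfaces are the surfaces of Lipschitz percolation. Their existence and tail behavior were studied in Refs. [7,8]. Bodineau and Teixeira [9] gave a finite-size criterion for the ballistic motion of monotone interfaces.

(ii) Drewitz, Scheutzow and Wilke-Berenguer [10] showed that the Lipschitz threshold is weakly monotone in the tilt. They also found its asymptotics for large $d$ and for steep tilts.

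(iii) The closest result is due to Duminil-Copin, Tassion and Teixeira [11]. They proved that a critical cluster of planar oriented bond percolation, conditioned to reach distance $n$, has width at most $n^{1-\varepsilon}$. This is the analogue of $\alpha<1$ for $d=1$. Their proof relies on extremal crossings and on the intersection of paths in the plane. We know of no corresponding bound for $d\ge2$.

As in Ref. [11], we use a finite-size criterion for each phase and obtain a power law from a fixed gain per scale. The idea that rare favorable configurations strictly lower a cost per unit length is familiar from first-passage percolation [12]. The new ingredient is a construction of such configurations that works in any dimension.

## IV. THE DEPINNING TRANSITION

### A. Blocks and finite-size criteria

We use three standard facts about independent sites.

(i) Increasing events are positively correlated (Harris inequality [13]).

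(ii) The probability that increasing events occur on disjoint sets of sites is at most the product of their probabilities (BK inequality [13]).

(iii) If an event $E$ depends on $n$ sites, then
$$\Big|\frac{d}{dF}\mathbb P_F(E)\Big|\le\sqrt{\frac{n}{F(1-F)}}.\tag{4.1}$$
Indeed, the derivative is the covariance of $\mathbf 1_E$ with the number of open sites, divided by $F(1-F)$, and the Cauchy–Schwarz inequality applies (cf. Ref. [14]).

Fix integers $R,H\ge1$, and put $N=6d+4$. For $a\in\mathbb Z^d$, let
$$Q_a=Ra+[0,R]^d,\qquad Q_a^+=Ra+[-R,2R]^d.$$
The cubes $Q_a$ and $Q_{a+s}$ share at least a corner whenever $s\in\{-1,0,1\}^d$. The heights $(j-1)H,\dots,jH-1$ form *layer* $j$.

We need three increasing events, each depending on finitely many sites.

*Spreading, $S_{a,j}$.* For all $x,y\in Q_a$ there is a path from $(x,jH)$ to $(y,(j-1)H)$ whose sites, after the first, lie over $Q_a^+$ in layer $j$. This event depends only on layer $j$.

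*Vertical crossing, $V_{a,j}$.* A path inside $Q_a\times[jH,(j+3)H]$ leads from the bottom face to the top face without returning to the bottom face. The events $V_{a,0},V_{a,3},V_{a,6},\dots$ are independent.

*Exit, $X$.* A path inside
$$U=[-NR,(N+1)R]^d\times[-H,3H]$$
leads from the cell $Q_0\times[0,H]$ to the top face or a lateral face of $U$.

We omit the indices of $S$ and $V$ when only their probabilities matter.

**Lemma 1.** *There is $\varepsilon_1(d)>0$ such that, if $\mathbb P_F(X)<\varepsilon_1$ for some $R,H$, then $\sup_th_t(0)<\infty$ almost surely for $m=0$.*

**Lemma 2.** *There is $\delta_0\in(0,1/2)$ such that, if $\mathbb P_F(S)>1-\delta_0$ and $\mathbb P_F(V)>1-\delta_0$ for some $R,H$, then $v(F)>0$.*

The proofs are in Appendices A and B. Both hypotheses are open conditions in $F$.

At $F=0$ every permitted move lowers the height, so $X$ is impossible for $R=H=1$. At $F=1$ both $S$ and $V$ are certain for $R=1$, $H=d$. Hence $0<F_p\le F_c<1$.

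Openness also shows that, for *all* $R$ and $H$,
$$\mathbb P_{F_p}(X)\ge\varepsilon_1,\qquad \min\{\mathbb P_{F_c}(S),\mathbb P_{F_c}(V)\}\le1-\delta_0.\tag{4.2}$$

### B. Shortcuts

Given a source of fluid, we call $(a,j)$ *filled* if all of $Q_a\times\{jH\}$ is reached from it. We shall use two facts repeatedly:

- If $(a,j)$ is filled, drops fill $(a,j-1)$.
- If a single site of $Q_a\times\{jH\}$ is reached, then $S_{a,j}$ fills $(a,j-1)$.

In particular, $S_{a+s,j}$ carries a filled $(a,j)$ to $(a+s,j-1)$. The fluid thus travels one cube at the price of one layer. We now show that at the threshold it has a fixed chance of traveling at half that price.

**Lemma 3.** *There is $\varepsilon(d)\in(0,1)$ with the following property. Let $F=F_p$, and suppose that $\mathbb P(S)\ge1/2$. For each nonzero $s\in\{-1,0,1\}^d$ there is an event $Y_s$ of probability at least ε on which a filled $(0,0)$ fills $(2Ns,-N)$. The event depends only on the sites of*
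$$[-5NR,5NR]^d\times[-NH,-1],$$
*and the paths used remain in this region after their first site.*

*Proof.* Put $\varepsilon_2=\varepsilon_1/[2(2N+1)^d]$. By (4.2) and a union bound, there is $w$ with $|w|\le N$ for which one of two cases holds.

- *Top case.* With probability at least $\varepsilon_2$, a path in $U$ joins the cell to $Q_w\times\{3H\}$.
- *Side case.* We have $|w|=N$, and with probability at least $\varepsilon_2$ a path in $U$ joins the cell to $Q_w\times[-H,3H]$.

The coordinate permutations and the reflections $x_i\to R-x_i$ preserve the model, the cell and $U$. The same case therefore holds for every image of $w$ under permutations and sign changes.

Suppose that $(a,j)$ is filled. Drops wet the whole cell $Q_a\times[(j-1)H,jH]$, so we may use the above event translated by $(Ra,(j-1)H)$.

In the top case, the path reaches $Q_{a+w}\times\{(j+2)H\}$, and we follow it by $S_{a+w,j+2}$. In the side case, it reaches a site over $Q_{a+w}$ at height at least $(j-2)H$. We drop to that height and use $S_{a+w,j-2}$. This gives the *jumps*
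$$(a,j)\to(a+w,j+1)\quad\text{(top)},\qquad (a,j)\to(a+w,j-3)\quad\text{(side)}.$$
Either jump uses only heights between $(j-3)H$ and $(j+2)H$.

To construct $Y_s$, first drop from $(0,0)$ to $(0,-4)$.

In the top case, jump by $w$, jump by $-w$, and then use two spreading events in the direction $s$:
$$(a,-4)\to(a+w,-3)\to(a,-2)\to(a+s,-3)\to(a+2s,-4).$$
Performing this cycle $N$ times fills $(2Ns,-4)$.

In the side case, for each $i$ with $s_i\neq0$, choose two images of $w$ whose sum is $2Ns_ie_i$, and make these two jumps. This takes at most $2d$ jumps and fills $(2Ns,j)$ with $j\ge-4-6d=-N$.

In both cases, drop finally to $(2Ns,-N)$. All heights used lie in $[-NH,-1]$. All visited cubes have $|a|\le3N$, so the lateral restriction also holds.

Let $Y_s$ be the intersection of the events used. There are at most $2N$ of probability at least $\varepsilon_2$, and at most $4N$ spreading events. All are increasing, so the Harris inequality gives
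$$\mathbb P(Y_s)\ge(\varepsilon_2/4)^{2N}=:\varepsilon.\qquad\square$$

### C. Change of scale

The constant ε does not depend on $R$ or $H$. We may therefore choose, once and for all, a failure probability much smaller than ε:
$$\delta=\min\{\varepsilon/8,\ \delta_0/2\}.$$

**Proposition 4.** *There are integers $2\le K'<K$, depending only on $d$, with $K$ divisible by 3, for which the following holds at $F=F_p$. If $\mathbb P(S)\ge1-\delta$ for the block size $(R,H)$, then the same is true for $(KR,K'H)$.*

*Proof.* We move the fluid downward through the layers by two procedures. The *cost* of a procedure is the number of layers it uses.

A *step* in direction $s$ from a filled $(a,j)$ tries $S_{a+s,j}$. If this fails, the fluid drops one layer and tries again, and so on. The cost is geometric, with success probability at least $1-\delta$, and it is at least 1. The same procedure with $s=0$ fills $Q_a$ starting from any one of its sites.

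A *stride* in direction $s$ moves the fluid from $a$ to $a+2Ns$. If the translate of $Y_s$ at the current position occurs, the stride uses it, at cost $N$. Otherwise the stride consists of $2N$ steps.

Let σ be the cost of a stride. Let τ be the cost that the $2N$ steps would have, whether or not they are used. Because $\tau\ge2N$ always,
$$\sigma\le\tau-N\,\mathbf 1_{Y_s}.$$
This inequality holds regardless of the correlation between τ and $Y_s$. It gives
$$\mathbb E\sigma\le\frac{2N}{1-\delta}-N\varepsilon\le2N\Big(1-\frac\varepsilon4\Big).\tag{4.3}$$

The event $Y_s$ is decided by the first $N$ layers below the starting height, and $\tau\ge2N$. Hence $\{\sigma=n\}$ is decided by the first $n$ layers. The same is true of the cost of a step. Successive procedures therefore start in unexamined layers, and their costs are independent. Since $\sigma\le\tau$ and $1-\delta\ge1/2$, each cost $Z$ satisfies $\mathbb Ee^{Z/2}\le C(d)$.

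The large cube $[0,KR]^d$ is the union of the $Q_a$ with $a\in\{0,\dots,K-1\}^d$. Given two such indices $a,a'$, divide each coordinate of their difference by $2N$, rounding toward zero:
$$a'-a=2Nq+r,\qquad |q|\le K/(2N),\qquad |r|<2N.$$
Start from any site of $Q_a\times\{0\}$. One step with $s=0$ fills $Q_a$. Then $|q|$ strides and $|r|$ steps lead to $Q_{a'}$, with each coordinate of the cube index changing monotonically. The total cost $\Sigma_{a,a'}$ does not depend on the starting site.

By (4.3),
$$\mathbb E\Sigma_{a,a'}\le(1-\varepsilon/4)K+4N.$$
The cost is a sum of at most $K/(2N)+2N$ independent terms with uniformly bounded exponential moments. The Chernoff bound therefore gives
$$\mathbb P\big(\Sigma_{a,a'}>(1-\varepsilon/8)K\big)\le Ce^{-cK},\tag{4.4}$$
with constants independent of $R$ and $H$.

Choose a multiple $K\ge5N$ of 3 so large that
$$K^{2d}Ce^{-cK}\le\delta,\qquad K':=\lceil(1-\varepsilon/8)K\rceil<K.$$
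With probability at least $1-\delta$, all $K^{2d}$ costs are at most $K'$. On this event we complete each path by drops to height $-K'H$. After their first site, the paths stay in $[-KR,2KR]^d\times[-K'H,-1]$. This is the spreading event for $(KR,K'H)$. $\square$

To start the iteration, take $R=1$. In the DPD-1 model, $S$ is certain for $H\ge d$. In the DPD-2 model, it occurs if $Q_0$ is entirely open at some height in the layer. Since $F_p>0$, there is in both cases an $H_0$ with $\mathbb P_{F_p}(S)\ge1-\delta$.

We conclude that $\mathbb P_{F_p}(S)\ge1-\delta$ at all the scales
$$R_n=K^n,\qquad H_n=H_0R_n^\chi,\qquad \chi=\frac{\log K'}{\log K}\in(0,1).\tag{4.5}$$

By monotonicity the same bound holds at $F_c$. As $\delta<\delta_0$, the second inequality in (4.2) then forces $\mathbb P_{F_c}(V)\le1-\delta_0$ at these scales.

Both events depend on at most $CR_n^{d+\chi}$ sites. By (4.1) and monotonicity, there is $c_0>0$ such that, at scale $n$,
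$$\mathbb P_F(S)\ge1/2\qquad\text{if }F\ge F_p-c_0R_n^{-(d+\chi)/2},\tag{4.6}$$
$$\mathbb P_F(V)\le\rho:=1-\delta_0/2\qquad\text{if }F\le F_c+c_0R_n^{-(d+\chi)/2}.\tag{4.7}$$

### D. The width

We now prove part (a). Take the first $n$ with $R_n\ge L$, so that $H_n\le CL^\chi$.

A path over $[0,L]^d$ that climbs from height 0 to height $3\ell H_n$ realizes the $\ell$ independent events $V_{0,0},V_{0,3},\dots,V_{0,3(\ell-1)}$. By (4.7), for $F\le F_c$,
$$\mathbb P(h_{\max}\ge3\ell H_n)\le\rho^\ell.$$
This is the first bound in (a). It also shows that the interface stops almost surely.

In the infinite system, a path of duration at most $t$ that ends in column 0 stays over $[-t,t]^d$. The same argument with $L=2t$ gives the second bound.

Heights are nonnegative, so the widths obey $W_{\rm sat}\le CL^\chi$ and $W(t)\le Ct^\chi$.

## V. THE MOVING PHASE

### A. The untilted interface

To prove (b) we may assume that $f$ is small, since $v\le1$. Take the largest $n\ge1$ for which (4.7) applies, and write $R=R_n$, $H=H_n$. Then
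$$R\ge cf^{-2/(d+\chi)}.$$

Put $r=R/3$. Consider a self-avoiding path of duration at most $t$ from height 0 to a site in column 0. Cut it into $p=\lceil t/r\rceil$ pieces, possibly empty, each of duration at most $r$.

Label each endpoint $(x,k)$ of a piece by
$$(a,j)=\big(\lfloor x/r\rfloor,\ \lfloor k/(3H)\rfloor\big).$$
The first $j$ and the last $a$ are zero. Consecutive values of $a$ differ by one of $3^d$ vectors.

A piece that starts with label $(a,j)$ stays over $ra+[-r,2r]^d$, a cube of side $R$. If it raises $j$ by $g\ge2$, it crosses $g-1$ stacked blocks of height $3H$ over this cube. By (4.7), such a crossing has probability at most $\rho^{g-1}$.

Different pieces enter different sites, so the BK inequality allows us to multiply these bounds. Set $b=\rho^{-1/2}>1$. Summing over label sequences whose last $j$ is at least $J$ gives
$$\mathbb P\big(h_t(0)\ge3HJ\big)\le b^{-J}A^p,\qquad A=3^d\sum_{g\in\mathbb Z}b^{\,g}\rho^{\max(g-1,0)}.$$
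The series converges because $b>1$ and $b\rho<1$.

It follows that $\mathbb Eh_t(0)\le CH(p+1)$, and hence
$$v(F)\le CH/R\le CR^{\chi-1}\le Cf^{\theta_0}.\tag{5.1}$$

### B. The tilted interface

We turn to (c). Let $\mu=|m|$. By symmetry we may assume that $m_1=\mu$.

Take the first $n$ with $H_n/R_n\le\mu/4$, and again write $R=R_n$, $H=H_n$. By (4.5),
$$R\le C\mu^{-1/(1-\chi)}.$$
Consequently (4.6) applies whenever $F\ge F_p-c\mu^{1/\theta_0}$.

For an integer $p\ge1$, the initial condition fills $(pe_1,j_0)$ with
$$j_0=\lfloor(\mu pR-dR-1)/H\rfloor.$$
Make $p$ steps in the direction $-e_1$. Since $\mathbb P_F(S)\ge1/2$, their total cost is on average at most $2p$ layers.

Failed attempts consist of drops and take no time. A successful attempt uses self-avoiding paths within a block of $T=(3R+1)^dH$ sites, so it takes time at most $T$. Therefore
$$\mathbb Eh_{pT}(0)\ge j_0H-2pH\ge\tfrac12\mu pR-(dR+1+H).$$
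Letting $p\to\infty$, and using that $h_t(0)$ increases with $t$, we obtain
$$v(m,F)\ge\frac{\mu R}{2T}\ge\frac{2}{(3R+1)^d}\ge c\,\mu^{d/(1-\chi)}.\tag{5.2}$$

### C. The nonlinear coefficient

Let $F>F_c$. Equation (5.2) then holds for all $\mu\le1$. If $f$ is small, so is $v(F)$, by (5.1). We may then choose $\mu\le1$ so that the right side of (5.2) equals $2v(F)$. This gives
$$m_\times\le C\,v(F)^{(1-\chi)/d}\le C\,f^{\theta_0(1-\chi)/d}.\tag{5.3}$$
Since $\lambda/v=m_\times^{-2}$, part (d) follows, and the theorem is proved.

### D. Discussion

Part (c) shows that the lattice direction is a hard direction in the sense of Ref. [2]. An interface of any nonzero tilt moves ballistically at some forces for which the untilted interface is pinned. For $F$ slightly below $F_p$, the largest tilt that can remain pinned, among $|m|\le1$, is at most $C(F_p-F)^{\theta_0}$.

This also strengthens the monotonicity result of Ref. [10] at zero tilt. Let $p_L(\mu)$ be the critical density of blocked sites for a Lipschitz surface of such sites to exist above a plane of slope $\mu\in(0,1)$ along one or more axes. Such a surface stops all DPD-1 paths. Conversely, the sites just above a pinned DPD-1 interface form such a surface, so $p_L(0)=1-F_p$. Part (c) therefore yields
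$$p_L(\mu)\ge p_L(0)+c\,\mu^{1/\theta_0}\tag{5.4}$$
in every dimension.

The theorem has three limitations.

(i) It gives $\theta+\phi>0$, but not the inequality $\phi>0$ found numerically in Ref. [1]. The time $T$ in (5.2) is bounded only by the volume of a block. To obtain $\phi>0$ by this route, one would need spreading times smaller than $R^2/H$ by a power of $R$.

(ii) The coefficient (2.1) is measured at a finite tilt. We do not control the second derivative of the velocity at $m=0$.

(iii) The exponent χ is computable from the proof but is very close to 1. It establishes strict inequalities and does not approximate the measured exponents.

## VI. SUMMARY

For the parallel DPD-1 and DPD-2 models in every dimension, we have proved that the critical interface has roughness and growth exponents below 1. We have also proved that the velocity vanishes at least as a power at the transition, that any tilt lowers the threshold, and that $\lambda/v$ diverges at least as a power. The last property separates these models from tilt-invariant and rotation-invariant ones.

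All of these statements follow from one mechanism. At the threshold the fluid must be able, with probability bounded below at every scale, either to climb or to travel far with little loss of height. Each possibility gives a shortcut, and the shortcuts reduce the loss of height per unit distance by a fixed factor from one scale to the next.

Our method leaves open whether λ itself diverges for $d\ge2$, and whether $\theta+\phi=2\nu(1-\alpha)$ holds.

## APPENDIX A: THE CRITERION FOR PINNING

We prove Lemma 1. Give the site $(x,k)$ the label $(a,j)=(\lfloor x/R\rfloor,\lfloor k/H\rfloor)$. The site belongs to the cell translated by $(Ra,jH)$, and lies in the interior of the corresponding translate $U_{a,j}$ of $U$.

Take a self-avoiding path from height 0 to $(0,k)$. Follow it until it first meets the boundary of the box belonging to its starting label, and repeat from that site. This produces $n\ge0$ complete pieces and labels $(a_0,j_0),\dots,(a_n,j_n)$, with $j_0=0$.

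The remainder of the path stays in $U_{a_n,j_n}$, so $k\le(j_n+3)H$. There are at most $M=(2N+2)^d$ choices for $a_n$, and at most $M$ for each difference $a_i-a_{i-1}$.

A piece that ends on the bottom face lowers $j$ by exactly 1. Any other piece changes $j$ by one of $-1,0,1,2,3$ and realizes a translate of $X$. These translates occur on disjoint sets of sites.

For any $b>1$ and integer $J\ge0$, the BK inequality and a sum over the labels and the types of the pieces give
$$\mathbb P\Big(\sup_th_t(0)\ge(J+3)H\Big)\le b^{-J}M\sum_{n\ge0}\Big[M\big(b^{-1}+5b^3\,\mathbb P(X)\big)\Big]^n.$$
Choose $b=4M$ and $\varepsilon_1=1/(20Mb^3)$. If $\mathbb P(X)<\varepsilon_1$, the bracket is at most $1/2$. The probability is then at most $2Mb^{-J}$, which tends to zero as $J\to\infty$. $\square$

## APPENDIX B: THE CRITERION FOR MOTION

We prove Lemma 2. For $(i,j)\in\mathbb Z^2$, put $a=ie_1$. Call $(i,j)$ *good* if the four events
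$$V_{a,j},\qquad S_{a,j+3},\qquad S_{a+e_1,j+2},\qquad S_{a-e_1,j+2}$$
all occur. This has probability at least $1-4\delta_0$.

If $(a,j)$ is filled and $(i,j)$ is good, then the vertical crossing and $S_{a,j+3}$ fill $(a,j+2)$. The other two events then fill $(a\pm e_1,j+1)$. All this takes at most a deterministic time $T(R,H)$.

Sets of indices at distance at least 6 from each other depend on disjoint sets of sites. We use the theorem of Liggett, Schonmann and Stacey [15]: a field on $\mathbb Z^2$ with a fixed range of dependence, whose marginals are close enough to 1, dominates an independent field of any prescribed density below 1.

At density close to 1, independent oriented site percolation has an infinite path from a given site with probability at least $1/2$ [16]. We apply this to paths directed downward from $(0,n)$. If $\delta_0$ is small, then for each $n$, with probability at least $1/2$, there is a chain of good indices
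$$(i_0,0),(i_1,1),\dots,(i_n,n),\qquad i_n=0,\quad |i_{l+1}-i_l|=1.$$

Every cube is initially filled at height 0, so on this event $h_{nT}(0)\ge nH$. Since heights are nonnegative, $v(F)\ge H/(2T)>0$. $\square$
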